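\documentclass{article}
\usepackage{amsmath,amssymb}

\def\n{\noindent}
\def\Z{{\bf Z}}
\def\P{{\bf P}}
\def\O{{\cal O}}
\def\G{{\cal G}}
\def\R{{\cal R}}
\def\dist{{\rm dist}}
\def\sn{{\rm sn}}
\def\cl{{\rm cl}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Serre's formula for wildly ramified coverings}

\bigskip
\bigskip

{\bf Introduction}

\bigskip

Let $Y$ be a connected regular noetherian scheme on which $2$ is invertible, such as a smooth curve in characteristic $\neq 2$. Let $K$ be its function field, let $L$ be an \'etale $K$-algebra of rank $n$, and let $\pi : X \to Y$ be the normalization of $Y$ in $L$. If $x$ is a point of $X$ of codimension 1, we write $e_x$ for its ramification index, $d_x$ for the exponent of the different, and $p_x$ for the residue characteristic.

\smallskip

We say that $\pi$ has {\it odd ramification} if the inertia groups of its Galois closure, at the points of codimension 1, have odd order. The $d_x$ are then even, and the {\it square root of the inverse different}
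$$E = \pi_*\O_X\Big(\sum \frac{d_x}{2}\,x\Big)$$
is self-dual for the form ${\rm Tr}_{L/K}(ab)$. We assume that $E$ is locally free; this is automatic if $\dim Y \le 2$ or if $X$ is regular. Then $E$ has a Hasse--Witt invariant $w_2(E) \in H^2(Y,\Z/2\Z)$. The monodromy of $\pi$, for its part, has Stiefel--Whitney classes $w_1(\pi)$ and $w_2(\pi)$, cf. \S1.2.

\smallskip

Serre compared these invariants when $Y$ is the spectrum of a field [S 84], and then for coverings of Riemann surfaces [S 90b], where the term $\sum (e_x^2-1)/8$ appears. Esnault, Kahn and Viehweg [EKV 93] obtained a formula containing both, for tame coverings of Dedekind schemes. Cassou-Nogu\`es, Erez and Taylor [CNET 00] extended it to tame coverings in any dimension; see also Selander [Sel 16]. Without tameness the formula is false: it already fails for the covering $z \mapsto z^3-z$ of the line in characteristic 3. To our knowledge, no substitute has been given. Put
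$$\omega_x = \frac{e_x^2-1}{8} + \frac{(p_x+1)(d_x-e_x+1)}{8}.$$
This is an integer, and its second term is $0$ at a tame point. We shall prove (cf. th.1.3.1 and th.4.2.2):

\smallskip
\n
{\bf Theorem} - {\it If $\pi$ has odd ramification, tame or wild, then
$$w_2(E) = w_2(\pi) + (2)\cdot w_1(\pi) + \omega(\pi) \quad {\rm in} \ \ H^2(Y,\Z/2\Z),$$
where $\omega(\pi)$ is the class of the divisor $\pi_*(\sum \omega_x\, x)$.}

\smallskip
\n
{\bf Corollary} - {\it Suppose moreover that $Y$ is a smooth projective curve over an algebraically closed field. Let $\theta$ be a theta characteristic of $Y$, and let $\theta' = \pi^*\theta \otimes \O_X(\sum d_x x/2)$ be the corresponding one of $X$. Then}
$$h^0(\theta') \equiv (n-1)h^0(\theta) + h^0(\theta \otimes \det E) + w_2(\pi) + \sum \omega_x \pmod 2.$$

\n [For a Galois covering with perfect residue fields, $\omega_x \equiv \sum_{i \ge 0} (|G_i|^2-1)/8 \pmod 2$, where the $G_i$ are the ramification groups at $x$. Compare with Hilbert's formula $d_x = \sum_{i\ge 0} (|G_i|-1)$.]

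\smallskip

In the theorem, the residue extensions may be inseparable, and the branch divisor may have arbitrary singularities. For Galois coverings, and for tame ones, odd ramification is also necessary for $E$ to exist. For other coverings it is not, and we do not treat the remaining case; see the end of \S3.

\smallskip

The proof is given in \S1. As in [EKV 93], we compare $E$ with the unit form over an auxiliary extension of odd degree. The relative position of the two lattices is no longer given by Kummer theory. However, only the parity of their distance is needed (\S2), and we compute it in \S3 from two facts:

\smallskip

\n $\bullet$ this parity is additive in towers of extensions;

\smallskip

\n $\bullet$ for a cyclic extension of prime degree, it is given by Newton interpolation.

\smallskip

The applications to curves and to number fields are in \S4.

\bigskip

\centerline{\bf \S 1. Hasse--Witt invariants and monodromy}

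\medskip

In this \S\ we define the classes which occur in the theorem, and we deduce it from the local results of \S\S2,3. The notation is that of the introduction, and $\pi$ has odd ramification. We write $H^i(Y)$ for the \'etale cohomology group $H^i(Y,\Z/2\Z)$, and we identify $\Z/2\Z$ with $\mu_2$.

\medskip

{\bf 1.1. The local statement}

\medskip

Let $U$ be the largest open subset of $Y$ over which $\pi$ is \'etale, and let $T \to U$ be the $S_n$-torsor of the numberings of the fibres of $\pi$.

Let $y \in Y$ be of codimension 1. We denote by $O_y$ a strict henselization of the local ring of $y$, by $F_y$ its field of fractions, and by $M_y$ the smallest Galois extension of $F_y$ which splits $L \otimes_K F_y$. The group $I_y = {\rm Gal}(M_y/F_y)$ is the inertia group at $y$; by hypothesis, its order is odd.

\medskip
\n
{\bf Proposition 1.1.1} - {\it For every $x \in X$ of codimension $1$, $d_x$ is even and $\omega_x$ is an integer.}

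\medskip

We may thus define $E$. It is a reflexive $\O_Y$-module. The trace form identifies it with its dual in codimension 1, hence everywhere. We also put
$$\omega_y = \sum_{\pi(x)=y} f_x\,\omega_x \quad {\rm and} \quad \Omega = \sum_y \omega_y\, y = \pi_*\Big(\sum \omega_x\, x\Big),$$
where $f_x$ is the residue degree. The divisor $\Omega$ is supported in $Y-U$.

\smallskip

If $\Lambda$ and $\Lambda'$ are self-dual lattices in the same quadratic space, over a discrete valuation ring, their {\it distance} is
$$\dist(\Lambda,\Lambda') = {\rm length}\ \Lambda/(\Lambda \cap \Lambda').$$
Write $M$ for $M_y$, and $O_M$ for its valuation ring. We have $L \otimes_K M \simeq M^n$, and the trace form becomes $\sum a_ib_i$. This space contains two self-dual lattices, namely $E \otimes O_M$ and $O_M^n$.

\medskip
\n
{\bf Theorem 1.1.2} - {\it We have} \ $\dist(E \otimes O_M,\, O_M^n) \equiv \omega_y \pmod 2$.

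\medskip

Both statements will be proved in \S3.5.

\medskip

{\bf 1.2. The classes}

\medskip

It is convenient to represent the elements of $H^2(Y)$ by gerbes on the \'etale site of $Y$, banded by $\Z/2\Z$, cf. [G 71, chap.IV]. The class $[\G]$ of such a gerbe is $0$ if and only if $\G$ has a global object, and a morphism $\G_1 \to \G_2$ inducing the identity on the bands implies $[\G_1]=[\G_2]$. Moreover:

\smallskip

(1.2.1) \ {\it If there is a morphism $\G_1 \times \G_2 \to \G_3$ inducing the addition on the bands, then $[\G_3] = [\G_1]+[\G_2]$.}

\smallskip

In what follows, $Y'$ is a variable \'etale $Y$-scheme, and $U' = U \times_Y Y'$.

\medskip
\n {\it The class of a divisor}

\smallskip

If $B$ is a divisor on $Y$, let $\R_B$ be the gerbe whose objects are the line bundles $N$ endowed with an isomorphism $N^{\otimes 2} \simeq \O(B)$. Its class $\cl(B)$ is the image of $B$ by the Kummer injection ${\rm Pic}(Y)/2 \to H^2(Y)$. We put $\omega(\pi) = \cl(\Omega)$.

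Away from the support of $B$, the square roots in $N$ of the section $1$ of $\O(B)$ form an \'etale double covering. It is ramified exactly along the components of $B$ of odd multiplicity.

\medskip
\n {\it The class $w_2(E)$}

\smallskip

Let $\widetilde H \to H$ be a central extension by $\Z/2\Z$. A {\it lifting} of an $H$-torsor $P$ is an $\widetilde H$-torsor $\widetilde P$ together with an equivariant map $\widetilde P \to P$. A lifting may be twisted by an \'etale double covering of the base, and any two liftings differ by such a twist.

Let ${\bf O}_n$ be the orthogonal group of the form $\sum a_ib_i$, over $\Z[1/2]$. The Clifford algebra gives a central extension
$$1 \to \Z/2\Z \to \widetilde{\bf O}_n \to {\bf O}_n \to 1,$$
in which the reflection with respect to a vector $u$ lifts to $\pm u/\sqrt{u\cdot u}$, cf. [S 84]. Let $P$ be the ${\bf O}_n$-torsor of the orthonormal bases of $E$, and let ${\cal P}$ be the gerbe of its liftings. Then $w_2(E) = [{\cal P}]$. The same definition applies to every {\it symmetric bundle}, i.e. to every vector bundle with a nonsingular symmetric bilinear form.

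\medskip
\n {\it The classes $w_1(\pi)$ and $w_2(\pi)$}

\smallskip

Since the $I_y$ have odd order, the double covering $T/A_n$ of $U$ is unramified in codimension 1. By purity ([SGA 1, X.3]), it extends to an \'etale double covering $Z$ of $Y$. Its class is $w_1(\pi) \in H^1(Y)$.

Let now $\Gamma$ be a finite \'etale group scheme over $Y$ which is a central extension of $S_n$ by $\Z/2\Z$.

\medskip
\n
{\bf Lemma 1.2.1} - {\it Over $F_y$, the torsor $T$ has exactly two liftings to $\Gamma$, up to isomorphism. They are twists of each other by the ramified quadratic extension of $F_y$. One of them becomes trivial over $M_y$, and the other does not.}

\smallskip
\n
{\it Proof.} The group $\Gamma$ is constant over $O_y$. Hence the liftings of $T$ correspond to the liftings to $\Gamma$ of the homomorphism ${\rm Gal}(F_y^{\rm sep}/F_y) \to I_y \subset S_n$. Since $|I_y|$ is odd, the inverse image of $I_y$ in $\Gamma$ is $I_y \times \Z/2\Z$. The liftings thus correspond to the elements of $F_y^\times/F_y^{\times 2}$. This group has order 2, and it injects into $M_y^\times/M_y^{\times 2}$. The lemma follows.

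\smallskip

We call {\it odd} the lifting which becomes trivial over $M_y$; it is the one whose inertia group has odd order. Let $\G_\Gamma(Y')$ be the groupoid of the liftings of $T$ over $U'$ which are odd at every point of $Y'$ of codimension 1. This defines a stack $\G_\Gamma$ on $Y$.

\medskip
\n
{\bf Lemma 1.2.2} - {\it If $\G_\Gamma$ is locally non-empty, it is a gerbe banded by $\Z/2\Z$.}

\smallskip
\n
{\it Proof.} The isomorphisms between two objects form an \'etale double covering of $U'$. By lemma 1.2.1 it is unramified at the points of $Y'$ of codimension 1, hence it extends to an \'etale covering of $Y'$. The two objects are therefore locally isomorphic on $Y'$. The automorphism group of an object is $H^0(U') = H^0(Y')$.

\smallskip

Let $\Gamma_0$ be the inverse image in $\widetilde{\bf O}_n$ of the group $S_n$ of permutation matrices, and let $\widetilde S_n$ be the constant group $\Gamma_0({\bf C})$. In $\widetilde S_n$ a transposition lifts to elements of order 2, and a product of two disjoint transpositions to elements of order 4. The stack $\G_{\widetilde S_n}$ is locally non-empty: this is clear when $\dim Y \le 1$, and it will be seen in \S1.3 in general. We put
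$$w_2(\pi) = [\G_{\widetilde S_n}].$$
It is the obstruction to lifting the monodromy of $\pi$ to $\widetilde S_n$ in such a way that all the inertia groups keep an odd order.

\smallskip

\n {\it Example.} If the Galois closure of $\pi$ has a group $G$ of odd order, then $G \subset A_n$ and $\widetilde S_n$ splits over $G$. Hence $w_1(\pi)=0$ and $w_2(\pi)=0$.

\medskip

{\bf 1.3. Proof of the formula}

\medskip
\n
{\bf Theorem 1.3.1} - {\it We have \ $w_2(E) = w_2(\pi) + (2)\cdot w_1(\pi) + \omega(\pi)$ \ in $H^2(Y)$.}

\smallskip
\n [Here $(2) \in H^1(Y)$ is the class of the covering $Y[\sqrt 2] \to Y$.]

\medskip
\n
{\it Proof.} Over $U$ we have $E = \pi_*\O_X$. A numbering of a fibre gives an orthonormal basis of $E$, made of idempotents; this defines an $S_n$-equivariant map $T \to P$. If $\widetilde P$ is a lifting of $P$ over $Y'$, then $\widetilde T = T \times_P \widetilde P$ is a lifting of $T$ to $\Gamma_0$, over $U'$. We claim:

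\smallskip

(1.3.1) \ {\it $\widetilde T$ is odd at a point of $Y'$ above $y$ if and only if $\omega_y$ is even.}

\smallskip

Put $M = M_y$. Choose a point of $\widetilde P(O_y)$, and let $s$ be its image in $P(O_y)$. Choose $s' \in T(M)$, and write $s' = sg$ with $g \in {\bf O}_n(M)$. The fibre of $\widetilde T \to T$ at $s'$ is isomorphic to the fibre of $\widetilde{\bf O}_n \to {\bf O}_n$ at $g$, whose class in $M^\times/M^{\times 2}$ is the spinor norm of $g$. The units of $O_M$ are squares. Hence $\widetilde T$ is odd if and only if this spinor norm has even valuation. By prop.2.2.1, this means that the lattices generated by $s$ and $s'$ are at an even distance. These lattices are $E \otimes O_M$ and $O_M^n$, so that (1.3.1) follows from th.1.1.2.

\smallskip

An object of $\R_\Omega(Y')$ gives a double covering of $U'$, which is ramified above $y$ if and only if $\omega_y$ is odd. By (1.3.1) and lemma 1.2.1, the twist of $\widetilde T$ by this covering is odd everywhere. We thus get a morphism
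$${\cal P} \times \R_\Omega \to \G_{\Gamma_0},$$
which induces the addition on the automorphism groups. In particular $\G_{\Gamma_0}$ is locally non-empty, and (1.2.1) gives

\smallskip

(1.3.2) \hskip 1cm $[\G_{\Gamma_0}] = w_2(E) + \omega(\pi)$.

\smallskip

It remains to compare $\Gamma_0$ with $\widetilde S_n$; we follow [S 84]. If $(u_i)$ is the standard basis, the transposition $(ij)$ lifts to $\pm(u_i-u_j)/\sqrt 2$. Hence $\Gamma_0$ and $\widetilde S_n$ become isomorphic over $Y[\sqrt 2]$, which shows that $\G_{\widetilde S_n}$ is locally non-empty. More precisely, $\Gamma_0$ is the twist of $\widetilde S_n$, along this covering, by the automorphism which changes the signs of the elements lying above the odd permutations.

Let $\Delta$ be the extension of $\Z/2\Z$ by $\Z/2\Z$ obtained by twisting the split one, along the same covering, by its non-trivial automorphism. Its coboundary map $H^1(Y) \to H^2(Y)$ is the cup-product with $(2)$. Let $\Gamma_1$ be the pull-back of $\Delta$ by the signature $S_n \to \Z/2\Z$. A lifting of $Z$ to $\Delta$ over $Y'$ gives an object of $\G_{\Gamma_1}(Y')$; hence $[\G_{\Gamma_1}] = (2)\cdot w_1(\pi)$.

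The extension $\Gamma_0$ is the Baer sum of $\widetilde S_n$ and $\Gamma_1$, and the Baer sum of two odd liftings is odd. By (1.2.1) we have

\smallskip

(1.3.3) \hskip 1cm $[\G_{\Gamma_0}] = w_2(\pi) + (2)\cdot w_1(\pi)$.

\smallskip

\n The theorem follows from (1.3.2) and (1.3.3).

\bigskip

\centerline{\bf \S 2. The distance between two self-dual lattices}

\medskip

The results of this \S\ are standard; we include the proofs, which are short. Let $O$ be a henselian discrete valuation ring in which $2$ is invertible, with field of fractions $F$, valuation $v$ and uniformizer $t$. Let $(V,b)$ be a non-degenerate symmetric bilinear space over $F$.

\medskip

{\bf 2.1. Elementary divisors}

\medskip

A {\it hyperbolic pair} is a pair $(u,u')$ of isotropic vectors with $b(u,u')=1$.

\medskip
\n
{\bf Lemma 2.1.1} - {\it Let $\Lambda$ and $\Lambda'$ be self-dual lattices of $V$. There are orthogonal decompositions
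$$\Lambda = \Lambda_0 \oplus \bigoplus_i\, (Ou_i + Ou'_i), \qquad \Lambda' = \Lambda_0 \oplus \bigoplus_i\, (Ot^{-a_i}u_i + Ot^{a_i}u'_i),$$
where the $(u_i,u'_i)$ are hyperbolic pairs and the $a_i$ are integers $>0$. We have $\dist(\Lambda,\Lambda') = \dist(\Lambda',\Lambda) = \sum a_i$.}

\smallskip
\n
{\it Proof.} We may assume that $\Lambda \neq \Lambda'$; then neither lattice contains the other. Let $a > 0$ be the smallest integer such that $t^a\Lambda' \subset \Lambda$. By duality, $t^a\Lambda \subset \Lambda'$. Choose $u \in t^a\Lambda'$ with $u \notin t\Lambda$, and $u' \in \Lambda$ with $b(u,u')=1$.

We have $b(u,u) \in t^{2a}O$. By Hensel's lemma there is $c \in t^{2a}O$ such that $u+cu'$ is isotropic. This vector still belongs to $t^a\Lambda'$. After replacing $u$ by it, and multiplying $u'$ by a unit, we have $b(u,u)=0$ and $b(u,u')=1$. After replacing $u'$ by $u' - \frac12 b(u',u')u$, the pair $(u,u')$ is hyperbolic.

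The sublattices $Ou+Ou'$ of $\Lambda$ and $Ot^{-a}u+Ot^au'$ of $\Lambda'$ are unimodular, hence they are orthogonal direct factors. They span the same plane, and we conclude by induction, applied to its orthogonal complement.

\medskip

{\bf 2.2. Distance and spinor norm}

\medskip

The spinor norm $\sn : {\bf O}(V)(F) \to F^\times/F^{\times 2}$ is the homomorphism which sends the reflection with respect to $u$ to $b(u,u)$. It is the coboundary map of the Clifford extension of ${\bf O}(V)$, defined as in \S1.2.

\medskip
\n
{\bf Proposition 2.2.1} - {\it If $\Lambda$ is self-dual and $g \in {\bf O}(V)(F)$, then}
$$\dist(\Lambda,g\Lambda) \equiv v(\sn(g)) \pmod 2.$$

\n
{\it Proof.} Apply lemma 2.1.1 to $\Lambda' = g\Lambda$. Let $h$ be the isometry which fixes $\Lambda_0$ and sends $(u_i,u'_i)$ to $(t^{-a_i}u_i,t^{a_i}u'_i)$. On the $i$-th plane, it is the product of the reflections with respect to $t^{-a_i}u_i+u'_i$ and $u_i+u'_i$. Hence

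\smallskip

(2.2.1) \hskip 1cm $h\Lambda = \Lambda'$, \quad $\det h = 1$ \quad and \quad $\sn(h) = t^{\dist(\Lambda,\Lambda')}$.

\smallskip

\n The element $h^{-1}g$ is an $O$-point of the orthogonal group of $\Lambda$. Its fibre in the Clifford extension is \'etale over $O$, so that its spinor norm has even valuation. This proves the proposition.

\medskip
\n
{\bf Corollary 2.2.2} - {\it If $\Lambda,\Lambda',\Lambda''$ are self-dual lattices of $V$, then}
$$\dist(\Lambda,\Lambda'') \equiv \dist(\Lambda,\Lambda') + \dist(\Lambda',\Lambda'') \pmod 2.$$

\n
{\it Proof.} We may replace $O$ by its strict henselization, since this does not change the distances. The three lattices then have orthonormal bases, hence are conjugate under ${\bf O}(V)(F)$. Since $\sn$ is a homomorphism, prop.2.2.1 gives the result.

\bigskip

\centerline{\bf \S 3. The local computation}

\medskip

In this \S, $O$ is strictly henselian. Its residue characteristic $p$ is $0$ or odd, and its residue field need not be perfect. The letter $L$ now denotes a finite separable field extension of $F$. Its valuation ring $O_L$ is strictly henselian and finite over $O$.

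\medskip

{\bf 3.1. Odd extensions}

\medskip

We say that $L/F$ is {\it odd} if it is contained in a Galois extension $M/F$ of odd degree. The group ${\rm Gal}(M/F)$ is an extension of a cyclic group by a $p$-group (it is cyclic if $p=0$), hence it is solvable. Therefore:

\smallskip

(3.1.1) \ {\it Both $M/F$ and $M/L$ are towers of cyclic extensions of odd prime degree.}

\smallskip

Let $e = e(L/F)$ be the ramification index and $d = d(L/F)$ the exponent of the different. Put
$$\delta(L/F) = d-e+1 \quad {\rm and} \quad \omega(L/F) = \frac{e^2-1}{8} + \frac{(p+1)\,\delta(L/F)}{8}.$$
If $F \subset L \subset L'$, the transitivity of the different ([S 68, chap.III]) gives

\smallskip

(3.1.2) \hskip .5cm $d(L'/F) = d(L'/L) + e(L'/L)\,d(L/F)$,

\smallskip

(3.1.3) \hskip .5cm $\delta(L'/F) = \delta(L'/L) + e(L'/L)\,\delta(L/F)$.

\medskip
\n
{\bf Lemma 3.1.1} - {\it Suppose that $L/F$ is cyclic of odd prime degree $\ell$. Then $O_L = O[z]$ for some $z$. All the differences between two distinct conjugates of $z$ have the same valuation $s$ in $L$, and}
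$$d(L/F) = s(\ell-1), \qquad \omega(L/F) = s(\ell^2-1)/8.$$

\n
{\it Proof.} If $e = \ell$, take for $z$ a uniformizer. If $e=1$, the residue extension has degree $\ell$, and we take a lifting of a generator.

Let $\sigma,\tau$ be two non-trivial elements of the Galois group. Since $\tau$ is a power of $\sigma$, the element $\tau z - z$ is a sum of conjugates of $\sigma z - z$. Hence $v_L(\tau z - z) \ge v_L(\sigma z-z)$, and there is equality by symmetry. The different is generated by $\prod_{\tau \neq 1}(z-\tau z)$, so that $d = s(\ell-1)$.

If $\ell \neq p$, the extension is totally and tamely ramified; we have $s=1$ and $\delta=0$. If $\ell = p = e$, then $\delta = (s-1)(p-1)$. If $\ell = p$ and $e=1$, then $\delta = s(p-1)$. In each case $\omega(L/F) = s(\ell^2-1)/8$.

\medskip
\n
{\bf Proposition 3.1.2} - (1) {\it If $L/F$ is odd, $d(L/F)$ is even and $\omega(L/F)$ is an integer.}

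(2) {\it If $F \subset L \subset L'$ and $L'/F$ is odd, then}
$$\omega(L'/F) \equiv \omega(L'/L) + \omega(L/F) \pmod 2.$$

\n
{\it Proof.} Consider the property: $d$ is even and $(p+1)\delta$ is divisible by 8. It holds for cyclic extensions of odd prime degree, by the proof above. By (3.1.2) and (3.1.3), where $e(L'/L)$ is odd, if it holds for $L'/L$ and for one of $L/F$, $L'/F$, it holds for the other. By (3.1.1), it is thus true for every odd extension. This proves (1).

Formula (3.1.3) now shows that the integer $(p+1)\delta/8$ is additive mod 2 in towers. So is $(e^2-1)/8$, since $e$ is odd and multiplicative. This proves (2).

\medskip
\n
{\bf Proposition 3.1.3} - {\it Suppose that $L/F$ is Galois of odd degree, that the residue field is perfect, and let $(G_i)$ be the ramification groups, in the lower numbering. Then}
$$\omega(L/F) \equiv \sum_{i \ge 0} \frac{|G_i|^2-1}{8} \pmod 2.$$

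\n
{\it Proof.} We have $e = |G_0|$ and $\delta = \sum_{i \ge 1}(|G_i|-1)$, cf. [S 68, chap.IV, prop.4]. We may assume that $p>0$. If $q = p^a$, then
$$\frac{(p+1)(q-1)}{8} = \frac{p^2-1}{8}\,(1+p+\dots+p^{a-1}) \equiv a\,\frac{p^2-1}{8} \equiv \frac{q^2-1}{8} \pmod 2.$$
We apply this to $q = |G_i|$, for $i \ge 1$.

\smallskip

\n {\it Remark.} If $L/F$ is Galois and $d(L/F)$ is even, then $L/F$ is odd. Indeed, let $L_0$ be the maximal tame subextension. Since $L/L_0$ is odd, (3.1.2) shows that $d(L_0/F) = [L_0:F]-1$ is even. As tame extensions of $F$ are Galois, a Galois or tame covering whose different is a square has odd ramification.

\medskip

{\bf 3.2. The invariant $\varepsilon(L/F)$}

\medskip

Let $L/F$ be odd, and let $A_{L/F}$ be the fractional ideal of $L$ whose square is the inverse different. It is a self-dual $O$-lattice for the trace form. Let $M$ be as in \S3.1 and let $\Sigma$ be the set of $F$-embeddings of $L$ in $M$. Then $L \otimes_F M = M^\Sigma$, and we define
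$$\varepsilon(L/F) = \dist(A_{L/F} \otimes_O O_M,\ O_M^\Sigma) \mod 2.$$
If $M$ is enlarged, the distance is multiplied by a ramification index, which is odd. Hence $\varepsilon(L/F)$ does not depend on $M$.

\medskip
\n
{\bf Theorem 3.2.1} - {\it For every odd extension $L/F$, we have} $\varepsilon(L/F) \equiv \omega(L/F) \pmod 2$.

\medskip

The proof occupies the next three sections.

\medskip

{\bf 3.3. Towers}

\medskip
\n
{\bf Proposition 3.3.1} - {\it If $F \subset L \subset L'$ and $L'/F$ is odd, then}
$$\varepsilon(L'/F) = \varepsilon(L'/L) + \varepsilon(L/F).$$

\n
{\it Proof.} Choose a Galois extension $M/F$ of odd degree containing $L'$. Let $\Sigma$ and $\Sigma'$ be the sets of $F$-embeddings of $L$ and $L'$ in $M$. Put $A = A_{L/F}$ and $B = A_{L'/L}$, so that $A_{L'/F} = AB$. We are going to insert a third lattice between $AB \otimes O_M$ and $O_M^{\Sigma'}$.

Since $O_L$ is strictly henselian, $B$ has an $O_L$-basis $b_1,\dots,b_m$ which is orthonormal for the trace form of $L'/L$; here $m = [L':L]$. For $a,a' \in L$ we have ${\rm Tr}_{L'/F}(ab_i\cdot a'b_j) = 0$ if $i \neq j$, and ${\rm Tr}_{L'/F}(ab_i\cdot a'b_i) = {\rm Tr}_{L/F}(aa')$. Hence the quadratic space $L'$ is the orthogonal sum of the $m$ copies $Lb_i$ of $L$, and $AB = \bigoplus Ab_i$. Consider the self-dual lattice
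$$\Lambda = \bigoplus_i O_M^\Sigma\, b_i \ \subset \ \bigoplus_i\, (L \otimes_F M)\, b_i = L' \otimes_F M.$$
We have $\dist(AB \otimes O_M,\Lambda) = m\cdot\dist(A \otimes O_M, O_M^\Sigma)$. Since $m$ is odd,

\smallskip

(3.3.1) \hskip 1cm $\dist(AB \otimes O_M,\Lambda) \equiv \varepsilon(L/F) \pmod 2$.

\smallskip

We now decompose the same space according to the elements $\sigma$ of $\Sigma$. Let $\Sigma'_\sigma$ be the set of the elements of $\Sigma'$ which extend $\sigma$. We have orthogonal decompositions
$$L' \otimes_F M = \bigoplus_\sigma L' \otimes_{L,\sigma} M, \qquad \Lambda = \bigoplus_\sigma B \otimes_{O_L,\sigma} O_M, \qquad O_M^{\Sigma'} = \bigoplus_\sigma O_M^{\Sigma'_\sigma}.$$
When $\sigma$ is the inclusion, the distance between the $\sigma$-components of the two lattices is, mod 2, the invariant $\varepsilon(L'/L)$. Every $\sigma$ extends to an automorphism of $M$, hence this distance is the same for all $\sigma$. Since $|\Sigma|$ is odd,

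\smallskip

(3.3.2) \hskip 1cm $\dist(\Lambda,O_M^{\Sigma'}) \equiv \varepsilon(L'/L) \pmod 2$.

\smallskip

\n The proposition follows from (3.3.1), (3.3.2) and cor.2.2.2.

\medskip

{\bf 3.4. Cyclic extensions of prime degree}

\medskip
\n
{\bf Proposition 3.4.1} - {\it Let $L/F$ be cyclic of odd prime degree $\ell$. Then}
$$\dist(A_{L/F} \otimes_O O_L,\ O_L^\ell) = \omega(L/F).$$

\n
{\it Proof.} Let $z$ and $s$ be as in lemma 3.1.1. Let $\sigma$ be a generator of the Galois group, and put $z_j = \sigma^j z$ for $0 \le j < \ell$. Put $c = z_1-z_0$ and $r = (\ell-1)/2$. We have $v_L(c)=s$ and $A_{L/F} = c^{-r}O_L$.

Since $O_L = O[z]$, the lattice $O_L \otimes_O O_L$ of $L^\ell$ is the set of the vectors $(f(z_j))_j$, where $f$ runs through the polynomials of degree $< \ell$ with coefficients in $O_L$. These polynomials have Newton's basis
$$f_i(\xi) = (\xi-z_0)\cdots(\xi-z_{i-1}), \qquad 0 \le i < \ell.$$
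We have $f_i(z_j)=0$ for $j<i$, and $v_L(f_i(z_j)) = is$ for $j \ge i$. Hence the vectors $\beta_i = c^{-i}(f_i(z_j))_j$ are the rows of an invertible triangular matrix over $O_L$. They form a basis of $O_L^\ell$, and the $c^i\beta_i$ form a basis of $O_L \otimes_O O_L$.

One passes from $O_L \otimes_O O_L$ to $A_{L/F} \otimes_O O_L$ by multiplying by the element $(\sigma^j(c)^{-r})_j$ of the ring $L^\ell$. This element is $c^{-r}\eta$, where $\eta$ is a unit of $O_L^\ell$. Hence $(\eta\beta_i)$ is a basis of $O_L^\ell$, and $(c^{i-r}\eta\beta_i)$ is a basis of $A_{L/F} \otimes_O O_L$. The distance is therefore
$$s\,(1+2+\dots+r) = s(\ell^2-1)/8,$$
which is $\omega(L/F)$ by lemma 3.1.1.

\medskip

{\bf 3.5. Proofs of theorem 3.2.1, proposition 1.1.1 and theorem 1.1.2}

\medskip

By prop.3.1.2 and prop.3.3.1, the difference $\varepsilon - \omega$, taken mod 2, is additive in towers. By prop.3.4.1 and (3.1.1), it is $0$ for $M/F$ and for $M/L$. It is thus $0$ for $L/F$. This proves th.3.2.1.

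\smallskip

Let us go back to the notation of \S1.1. The algebra $L \otimes_K F_y$ is a product of odd extensions $L_i$ of $F_y$. A point $x$ above $y$ gives $f'_x$ of them, where $f'_x$ is the separable degree of the residue extension; each one has ramification index $e_x$ and different exponent $d_x$. Hence prop.1.1.1 follows from prop.3.1.2.

The lattice $E \otimes O_y$ is the orthogonal sum of the $A_{L_i/F_y}$. By th.3.2.1,
$$\dist(E \otimes O_M, O_M^n) \equiv \sum_i \omega(L_i/F_y) = \sum_{\pi(x)=y} f'_x\,\omega_x \pmod 2.$$
Since $f_x/f'_x$ is odd, the last sum is congruent to $\omega_y$. This proves th.1.1.2.

\medskip

\n {\it Question.} A wild extension which is not Galois may have an even different exponent without being odd. An example is $k((z))/k((z^5+z^7))$, with $k$ algebraically closed of characteristic 5. Here $d=6$, and the inertia group is dihedral of order 10. The two liftings to $\widetilde S_5$ have the same image and the same kernel, so that their ramification does not distinguish them, and the definition of $w_2(\pi)$ breaks down. Is there a natural way of choosing one of them, for which th.1.3.1 has an analogue with an explicit local term?

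\bigskip

\centerline{\bf \S 4. Theta characteristics and orthonormal bases}

\medskip

In this \S, $Y$ has dimension 1.

\medskip

{\bf 4.1. Bundles with the same generic fibre}

\medskip

The following comparison is well known, cf. [EKV 93].

\medskip
\n
{\bf Proposition 4.1.1} - {\it Let $E$ and $E'$ be symmetric bundles on $Y$ with the same generic fibre, and let $B = \sum \dist(E_y,E'_y)\,y$. Then $w_2(E') = w_2(E) + \cl(B)$.}

\smallskip
\n
{\it Proof.} The torsors $P$ and $P'$ of orthonormal bases coincide outside the support of $B$. A lifting of $P$ thus gives a lifting of $P'$ on that open set. Let $s \in P(O_y)$ and $s' = sg \in P'(O_y)$. The fibre of this lifting at $s'$ has class $\sn(g)$ over $F_y$. By prop.2.2.1, the lifting extends across $y$ if and only if $\dist(E_y,E'_y)$ is even. Its twist by an object of $\R_B$ therefore extends everywhere, and we apply (1.2.1).

\medskip

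{\bf 4.2. Theta characteristics}

\medskip

Let $Y$ be a smooth projective curve over an algebraically closed field $k$ of characteristic $\neq 2$. We identify $H^2(Y)$ with $\Z/2\Z$, so that $\cl(B) = \deg B$ mod 2. Let $\theta$ be a theta characteristic, i.e. a line bundle whose square is the canonical bundle.

The next lemma goes back to Atiyah [A 71], Mumford [M 71] and Serre [S 90b]. We give a proof, by Mumford's method, since we need it in characteristic $p$.

\medskip
\n
{\bf Lemma 4.2.1} - {\it If $E$ is a symmetric bundle of rank $n$ on $Y$, then}
$$h^0(E \otimes \theta) \equiv (n-1)h^0(\theta) + h^0(\theta \otimes \det E) + w_2(E) \pmod 2.$$

\n
{\it Proof.} Let $E_0 = \O_Y^{n-1} \oplus \det E$. We have $w_2(E_0)=0$, since a reflection in a basis vector lifts to an element of order 2 of $\widetilde{\bf O}_n$. Hence the formula holds for $E_0$.

By Tsen's theorem, quadratic forms over $k(Y)$ are classified by their rank and discriminant. We may thus identify the generic fibres of $E$ and $E_0$. By lemma 2.1.1, one goes from $E_0$ to $E$ by finitely many steps, each of which modifies the bundle at one point, by a distance 1. Such a step does not change the determinant, and it changes $w_2$, by prop.4.1.1. It remains to see that it changes $h^0$ by $\pm 1$.

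Let $E_1,E_2$ be the two bundles of a step, and let $y$ be the point where they differ. Put $N = E_1 \cap E_2$; its dual is $N^* = E_1+E_2$. The residue at $y$ defines a quadratic form on the plane $(N^*/N) \otimes \theta$, whose two isotropic lines come from $E_1$ and $E_2$. Let $W$ be the image of $H^0(N^* \otimes \theta)$ in this plane. By the residue theorem, $W$ is totally isotropic. By duality and Riemann--Roch,
$$\dim W = h^0(N^* \otimes \theta) - h^0(N \otimes \theta) = \chi(N^* \otimes \theta) = \deg N^* = 1.$$
Hence $W$ is one of the two lines. One of the numbers $h^0(E_i \otimes \theta)$ is thus equal to $h^0(N \otimes \theta)$, and the other to $h^0(N \otimes \theta)+1$.

\medskip

Let now $\pi : X \to Y$ have odd ramification. By the Riemann--Hurwitz formula, $\theta' = \pi^*\theta \otimes \O_X(\sum d_x x/2)$ is a theta characteristic of $X$.

\medskip
\n
{\bf Theorem 4.2.2} - {\it We have}
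$$h^0(\theta') \equiv (n-1)h^0(\theta) + h^0(\theta \otimes \det E) + w_2(\pi) + \sum_{x \in X} \omega_x \pmod 2.$$

\n
{\it Proof.} We have $\pi_*\theta' = E \otimes \theta$, and $(2)=0$ in $H^1(Y)$. The formula follows from lemma 4.2.1 and th.1.3.1.

\medskip
\n
{\bf Corollary 4.2.3} - {\it If $\pi$ is Galois of odd degree, with ramification groups $G_{x,i}$, then}
$$h^0(\theta') \equiv h^0(\theta) + \sum_{x \in X}\ \sum_{i \ge 0} \frac{|G_{x,i}|^2-1}{8} \pmod 2.$$

\n
{\it Proof.} By the example of \S1.2, $w_2(\pi)=0$. The discriminant is a square, so that $\det E$ is trivial. We then use prop.3.1.3.

\medskip

The theorem may also be read as a computation of $w_2(\pi)$. In genus 0 it extends the lifting criterion of [S 90a]:

\medskip
\n
{\bf Corollary 4.2.4} - {\it Let $\pi : \P^1 \to \P^1$ be a separable map with odd ramification. Its monodromy has a lifting to $\widetilde S_n$ with inertia groups of odd order if and only if $\sum \omega_x$ is even.}

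\smallskip
\n
{\it Proof.} The bundles $\theta$, $\theta'$ and $\theta \otimes \det E$ have degree $-1$, hence $w_2(\pi) \equiv \sum \omega_x$.

\medskip
\n {\it Examples}

\smallskip

a) Let $X \to \P^1$ be given by $z^p-z = f(u)$, where $f$ is a polynomial of degree $m$ prime to $p$. There is one ramified point $x$, with $d_x = (p-1)(m+1)$. The genus of $X$ is $g = (p-1)(m-1)/2$, and $\theta' = \O_X((g-1)x)$. We find
$$h^0(\theta') \equiv (m+1)(p^2-1)/8 \pmod 2.$$
Here $h^0(\theta')$ is the number of integers $< g$ in the monoid generated by $p$ and $m$. For $p=3$ and $m = 1,2,4,5$ it is $0,1,1,2$, in agreement with the formula. The tame formula would predict an odd value in all four cases.

\smallskip

b) In characteristic 3, the map $z \mapsto z^5+z^3$ is ramified at $0$, with $(e,d) = (3,4)$, and at $\infty$, with $(e,d)=(5,4)$. The inertia group at $0$ is a transitive subgroup of $S_3$; it is $A_3$, because $d$ is even. Hence the ramification is odd. We have $\sum \omega_x = 2+3$, and there is no lifting with inertia groups of odd order.

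\medskip

{\bf 4.3. Number fields}

\medskip

Let $L/K$ be a Galois extension of number fields, of odd degree $n \ge 3$. Let $R$ be the ring of integers of $K$, with 2 inverted, and take $Y = {\rm Spec}\, R$. For each maximal ideal $\mathfrak p$ of $R$, let $G_{\mathfrak p,i}$ be the ramification groups at a prime of $L$ above $\mathfrak p$. Put
$$\mathfrak w = \prod_{\mathfrak p} \mathfrak p^{\,a_{\mathfrak p}}, \qquad a_{\mathfrak p} = \sum_{i \ge 0} \frac{|G_{\mathfrak p,i}|^2-1}{8}.$$

\n
{\bf Theorem 4.3.1} - {\it If the $R$-lattice $E$ has an orthonormal basis, the class of $\mathfrak w$ in ${\rm Pic}(R)$ is a square. The converse holds when $K$ is totally imaginary.}

\smallskip
\n
{\it Proof.} The number of primes above $\mathfrak p$ and their residue degrees are odd. Hence $\omega_{\mathfrak p} \equiv a_{\mathfrak p} \pmod 2$, by prop.3.1.3. Since $w_1(\pi)$ and $w_2(\pi)$ are $0$, th.1.3.1 gives $w_2(E) = \cl(\mathfrak w)$. This proves the first assertion.

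Suppose now that $K$ is totally imaginary and that $\cl(\mathfrak w)=0$. The trace form of $L/K$ has an orthonormal basis over $K$, cf. e.g. [BFL 90]. Let $\Lambda$ be the $R$-lattice that it generates. By prop.4.1.1, there is $c \in K^\times$ such that
$$\dist(\Lambda_{\mathfrak p},E_{\mathfrak p}) \equiv v_{\mathfrak p}(c) \pmod 2 \quad {\rm for\ every}\ \mathfrak p.$$
Since $n \ge 3$ and $K$ has no real place, $c$ is the spinor norm of a rotation $g$ of $L$, cf. [OM 63, 101:8]. By prop.2.2.1 and cor.2.2.2, the distance between $\Lambda$ and $gE$ is even at every $\mathfrak p$. By (2.2.1), their completions at $\mathfrak p$ differ by a rotation of spinor norm 1. Hence $E$ and $\Lambda$ belong to the same spinor genus. The space has dimension $\ge 3$ and is isotropic at the infinite places, so that a spinor genus contains only one class (Eichler's theorem, cf. [OM 63, 104:5]). Hence $E$ is isometric to $\Lambda$.

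\bigskip

\centerline{\bf References}

\medskip

[A 71] M.F. Atiyah, {\it Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 47--62.

\smallskip
[BFL 90] E. Bayer--Fluckiger \& H.W. Lenstra, Jr., {\it Forms in odd degree extensions and self-dual normal bases}, Amer. J. Math. {\bf 112} (1990), 359--373.

\smallskip
[CNET 00] Ph. Cassou-Nogu\`es, B. Erez \& M.J. Taylor, {\it Invariants of a quadratic form attached to a tame covering of schemes}, J. Th\'eor. Nombres Bordeaux {\bf 12} (2000), 597--660.

\smallskip
[EKV 93] H. Esnault, B. Kahn \& E. Viehweg, {\it Coverings with odd ramification and Stiefel--Whitney classes}, J. reine angew. Math. {\bf 441} (1993), 145--188.

\smallskip
[G 71] J. Giraud, {\it Cohomologie non ab\'elienne}, Grundlehren math. Wiss. {\bf 179}, Springer--Verlag, 1971.

\smallskip
[M 71] D. Mumford, {\it Theta characteristics of an algebraic curve}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 4} (1971), 181--192.

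\smallskip
[OM 63] O.T. O'Meara, {\it Introduction to Quadratic Forms}, Grundlehren math. Wiss. {\bf 117}, Springer--Verlag, 1963.

\smallskip
[Sel 16] B. Selander, {\it Stiefel--Whitney classes of curve covers}, Ark. Mat. {\bf 54} (2016), 537--554.

\smallskip
[S 68] J--P. Serre, {\it Corps locaux}, 2nd edition, Hermann, Paris, 1968.

\smallskip
[S 84] \ -------- \ , {\it L'invariant de Witt de la forme ${\rm Tr}(x^2)$}, Comment. Math. Helv. {\bf 59} (1984), 651--676.

\smallskip
[S 90a] \ -------- \ , {\it Rel\`evements dans $\widetilde A_n$}, C. R. Acad. Sci. Paris {\bf 311} (1990), 477--482.

\smallskip
[S 90b] \ -------- \ , {\it Rev\^etements \`a ramification impaire et th\^eta-caract\'eristiques}, C. R. Acad. Sci. Paris {\bf 311} (1990), 547--552.

\smallskip
[SGA 1] A. Grothendieck, {\it Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. {\bf 224}, Springer--Verlag, 1971.

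\end{document}
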